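# A short proof of the Chen–Véron theorems on the Hardy operator with a boundary pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Véron solved the Dirichlet problem with measure data for $-\Delta+\mu|x|^{-2}$, $\mu\ge -N^2/4$, when the pole lies on the boundary. They also showed that every positive solution has a boundary trace. We give a short proof of these theorems, together with their classification of isolated singularities. One explicit barrier gives both the behaviour of solutions at the pole and a weighted $L^1$ bound for the Green kernel. Existence then follows from Fubini's theorem, and the trace from weak compactness. The same argument covers every $N\ge2$ and every $\mu\ge-N^2/4$.

## 1. Results and previous work

Let $N\ge2$, let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain with $0\in\partial\Omega$, and let $\mu\ge-N^2/4$. Put
$$
r=|x|,\qquad \rho=\operatorname{dist}(x,\partial\Omega),\qquad L=-\Delta+\frac{\mu}{r^2},\qquad \kappa=\sqrt{\mu+N^2/4}.
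$$
With $D=2\operatorname{diam}\Omega$, define
$$
g=r^{\kappa-N/2},\qquad
h=\begin{cases}r^{-\kappa-N/2},&\kappa>0,\\ r^{-N/2}\log(D/r),&\kappa=0.\end{cases}
$$
Thus $g=o(h)$ at $0$. Write $\Omega_t=\Omega\cap B_t(0)$ and $S_t=\Omega\cap\partial B_t(0)$.

A function *vanishes on the boundary* if it tends to $0$ at every point of $\partial\Omega\setminus\{0\}$ in the region under discussion. We write $u\sim v$ if $u/v\to1$ as $x\to0$ in $\Omega$, and $u\asymp v$ if $u/v$ lies between two positive constants.

**Theorem 1.** *Let $c\in\mathbb R$. Suppose that $u>0$ solves $Lu=cu$ in some $\Omega_{r_0}$ and vanishes on the boundary. Then, for some $k\in(0,\infty)$, either $u\sim k\rho h$ or $u\sim k\rho g$.*

For the main theorem we assume, as in [CV], that $\Omega\subset\mathbb R^N_+=\{x_N>0\}$. Let $H$ be the completion of $C_c^\infty(\Omega)$ for the form
$$
Q(\varphi)=\int_\Omega\big(|\nabla\varphi|^2+\mu r^{-2}\varphi^2\big)\,dx .
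$$
Let $\gamma\in H$ be the positive first eigenfunction, so that $L\gamma=\ell\gamma$ with $\ell>0$. We will show that $\gamma$ can be normalised so that $\gamma\sim\rho g$, and we use this normalisation.

Let $G$ be the Green kernel and $n$ the outer normal. For $y\in\partial\Omega\setminus\{0\}$ put
$$
\beta(y)=-\partial_n\gamma(y),\qquad K(x,y)=-\partial_{n_y}G(x,y).
$$
Write $\mathbb G$ and $\mathbb K$ for the integral operators with kernels $G$ and $K$. Finally, set
$$
L^*\zeta=\gamma^{-1}L(\gamma\zeta),\qquad
X=\{\zeta\in C(\overline\Omega):\ \gamma\zeta\in H,\ \rho L^*\zeta\in L^\infty(\Omega)\},
$$
$$
\omega=\int_{\mathbb S^{N-1}_+}x_N^2\,dS,\qquad
c_\mu=\begin{cases}2\kappa\omega,&\kappa>0,\\ \omega,&\kappa=0.\end{cases}
$$

**Theorem 2.** *Assume $\Omega\subset\mathbb R^N_+$.*

**(B)** *There is a positive $L$-harmonic function $\phi$ in $\Omega$ that vanishes on the boundary and satisfies $\phi\sim\rho h$. Every nonnegative $L$-harmonic function in $\Omega$ that vanishes on the boundary is a multiple of $\phi$.*

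**(D)** *Let $\nu$ and $\lambda$ be signed Radon measures on $\Omega$ and on $\partial\Omega\setminus\{0\}$, with $\int\gamma\,d|\nu|<\infty$ and $\int g\,d|\lambda|<\infty$. Let $k\in\mathbb R$. Then*
$$
u=\mathbb G[\nu]+\mathbb K[\lambda]+k\phi
$$
*is the unique element of $L^1(\Omega,\rho^{-1}\gamma\,dx)$ such that*
$$
\int_\Omega u\,(L^*\zeta)\,\gamma\,dx=\int_\Omega\zeta\gamma\,d\nu+\int_{\partial\Omega\setminus\{0\}}\zeta\beta\,d\lambda+kc_\mu\zeta(0)
\quad\text{for all }\zeta\in X. \tag{1}
$$
*Moreover, for every $0<\varepsilon<1$,*
$$
\int_\Omega|u|\,\gamma\rho^{\varepsilon-2}\,dx\le C_\varepsilon\Big(\int\gamma\,d|\nu|+\int g\,d|\lambda|+|k|\Big). \tag{2}
$$

**(E)** *Every nonnegative $L$-harmonic function in $\Omega$ equals $\mathbb K[\lambda]+k\phi$ for exactly one pair $(\lambda,k)$ as in (D). This pair satisfies $\lambda\ge0$ and $k\ge0$.*

Theorem 1 contains Theorem A of Chen and Véron [CV]. Theorem 2 contains their Theorem B, Corollary C, and their main Theorems D and E. Section 6 checks that our definitions agree with theirs.

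### Previous proofs

- Chen and Véron [CV] flatten the boundary and study an asymptotically autonomous equation on a cylinder, using energy identities, limit sets and spherical harmonics. The critical value of $\mu$ needs a separate argument. They also prove a Kato inequality, construct $K$ in two ways according to the sign of $\mu$, and use boundary trace theory in $\Omega\setminus\overline B_t$.
- Ghoussoub and Robert [GR] had proved the alternative of Theorem 1 in smooth domains for $\mu>-N^2/4$, using sub- and supersolutions. They had also studied the singular solution.
- Marcus and Nguyen [MN] treat potentials singular on a boundary submanifold, for $N\ge3$ and subcritical coupling. They rely on Ancona's theory [A] and on Marcus's kernel estimates [Ma].
- Barbatis, Gkikas and Tertikas [BGT] obtain representation and solvability theorems for such potentials, for $N\ge3$, including the critical coupling. Their proof passes through weighted Sobolev and Poincaré inequalities, parabolic Moser iteration, and two-sided heat and Green kernel estimates.

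The last two works allow more general geometry and give pointwise kernel bounds. We do not reprove those results.

### What is new

The contribution is the proof. Its central point is that the single estimate
$$
\int_\Omega G(x,y)\,g(x)\rho(x)^{\varepsilon-1}\,dx\le C_\varepsilon\gamma(y)
$$
can replace both the Kato inequality and the pointwise kernel bounds. This estimate comes from the same explicit function that proves Theorem 1. The three terms of the solution then become one integral against the kernel $G(x,y)/\gamma(y)$. The only elliptic estimates we import concern equations with bounded coefficients.

The case $N=2$, $\mu=-1$, which is excluded from the Kato inequality [CV, Lemma 3.1], needs no special treatment. Also, (2) improves the weight $\gamma\rho^{-1}$ of [CV]. It fails for $\varepsilon=0$, because $\phi\gamma\rho^{-2}\sim gh$ is not integrable at $0$.

Several ideas are borrowed. Barriers with profiles $\rho g$ and $\rho h$ appear in [GR]. Proving a ratio limit by Harnack's inequality on spheres and comparison between spheres goes back to Gilbarg and Serrin [GS], and was developed for Fuchsian operators by Pinchover [P]. The duality argument is in the spirit of [LSW]. The compactness argument for (E) is Martin's [Mt].

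## 2. Preliminaries

The statements are unchanged if we replace $\rho$ by a comparable function that agrees with it near $\partial\Omega$. So from now on $\rho\in C^2(\mathbb R^N)$ is positive in $\Omega$ and equals the signed distance near $\partial\Omega$. Since $\rho(0)=0$, Taylor's formula gives
$$
x\cdot\nabla\rho=\rho+O(r^2)\quad\text{in }\Omega. \tag{3}
$$

For a radial function $f$, let $\Lambda f=-f''-\frac{N+1}{r}f'+\frac{\mu}{r^2}f$. The product rule and (3) give
$$
L(x_Nf)=x_N\Lambda f,\qquad L(\rho f)=\rho\,\Lambda f+O(|f|+r|f'|), \tag{4}
$$
with a constant depending only on $\Omega$. We have $\Lambda g=\Lambda h=0$. Hence, for $f\in\{g,h\}$,
$$
-\Lambda(fr^\varepsilon)=\varepsilon\,b\,f r^{\varepsilon-2},\qquad b=\varepsilon+N+2rf'/f. \tag{5}
$$
If $f=g$, then $b\equiv\varepsilon+2\kappa$. If $f=h$, then $b\to\varepsilon-2\kappa$ as $r\to0$.

### Three standard facts

Let $P=L-c=-\Delta+q$ with $c\in\mathbb R$. The potential $q$ is bounded away from the origin.

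**(R) Boundary regularity** [GT, Chapters 3, 8, 9]. Suppose that $Pu=0$ near a point of $\partial\Omega\setminus\{0\}$, and that $u$ vanishes on the boundary there, continuously or in the $H^1$ sense. Then $u$ is $C^1$ up to the boundary. Its $C^1$ norm on a smaller neighbourhood is bounded by a constant times its local $L^1$ norm. If $u>0$, then $-\partial_nu>0$.

**(H) Boundary Harnack inequality.** For small $t$, let $w\ge0$ be $C^2$ in $U_t=\Omega\cap\{t/2<r<2t\}$ and vanish on the boundary. Then, with $C_H$ independent of $t$ and $w$,
$$
\sup_{S_t}\frac w\rho\le C_H\Big(\inf_{S_t}\frac w\rho+t\sup_{U_t}|Pw|\Big).
$$

After dilation by $1/t$, this is the usual inequality for $-\Delta w+qw=F$ in an almost flat half-annulus, with $q$ uniformly bounded; compare [S, Theorem 1.4]. We recall its derivation. Let $e$ be the inner unit normal at $0$, and let $a=w(e)+\|F\|_\infty$. The interior Harnack inequality, along chains of $O(1+|\log\rho|)$ balls, gives $w\le Ca\rho^{-s}$ on $\{2/3<r<3/2\}$ for some $s>0$. So $\|w\|_p\le Ca$ there, with $p=1/(2s)$. The boundary local maximum principle [GT, Theorem 9.26] bounds $w$ on smaller sets by $C(\|w\|_p+\|F\|_\infty)$, for any $p>0$. The boundary gradient estimate then gives $w\le Ca\rho$ on $\{r=1\}$. In the other direction, the interior Harnack inequality and Hopf's barrier in interior tangent balls give $w\ge(C^{-1}w(e)-C\|F\|_\infty)\rho$ on $\{r=1\}$. These two bounds give (H).

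**(M) Maximum principle.** Let $U\subset\Omega$ be open with $0\notin\overline U$. Suppose that some $W\in C^2(U)$ has $W>0$ and $PW>0$. If $v\in C^1(U)\cap C(\overline U)$ satisfies $Pv\le0$ weakly and $v\le0$ on $\partial U$, then $v\le0$ in $U$.

Indeed, for Lipschitz $\varphi$ with compact support, integration by parts gives
$$
\int\big(|\nabla\varphi|^2+q\varphi^2\big)-\int\frac{PW}{W}\varphi^2=\int W^2|\nabla(\varphi/W)|^2\ge0. \tag{6}
$$
Testing $Pv\le0$ with $\varphi=(v-\eta)_+$, $\eta>0$, therefore gives $\int(PW/W)\varphi^2\le C\eta$. Let $\eta\to0$.

### The variational setting

Here we assume $\Omega\subset\mathbb R^N_+$ and recall why $H$, $\gamma$ and $G$ exist. By (4), the function $W_*=x_Nr^{-N/2}\sqrt{\log(D/r)}$ satisfies
$$
\frac{LW_*}{W_*}=\frac{\kappa^2}{r^2}+\frac1{4r^2\log^2(D/r)}>0 .
$$
So (6) gives the known Hardy inequality with remainder (see [C]):
$$
Q(\varphi)\ge\int_\Omega\Big(\frac{\kappa^2}{r^2}+\frac1{4r^2\log^2(D/r)}\Big)\varphi^2\,dx. \tag{7}
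$$
Thus $H\subset L^2(\Omega)$ is the Friedrichs form domain of $L$, and $H=H_0^1(\Omega)$ when $\kappa>0$.

For smooth cut-offs with $\chi_1^2+\chi_2^2=1$,
$$
Q(\chi_1\varphi)+Q(\chi_2\varphi)=Q(\varphi)+\int(|\nabla\chi_1|^2+|\nabla\chi_2|^2)\varphi^2 .
$$
So multiplication by such a cut-off vanishing near $0$ maps $H$ boundedly into $H^1_0(\Omega)$. The weight in (7) tends to infinity at $0$, so Rellich's theorem shows that $H\subset L^2$ is compact. Together with $Q(|v|)\le Q(v)$, this gives $\ell>0$ and $\gamma>0$ in the usual way.

For $F\in L^2$, let $\mathbb GF$ be the unique $v\in H$ with $Lv=F$. The operator $\mathbb G$ is self-adjoint and preserves positivity. To obtain its kernel, cut off a local fundamental solution in a small ball around $x$. This gives $E_x$ with $F_x=\delta_x-LE_x\in C_c^\infty(\Omega)$, and
$$
G(x,\cdot)=E_x+\mathbb GF_x .
$$
Then $\mathbb GF(x)=\int G(x,y)F(y)\,dy$ for bounded $F$, and this function is $C^1$ in $\Omega$. Off the diagonal, $G$ is continuous, symmetric, positive and $L$-harmonic in each variable. Near $\partial\Omega$, the function $G(x,\cdot)$ agrees with an element of $H$.

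## 3. The barrier and the proof of Theorem 1

**Lemma 3.** *Let $f\in\{g,h\}$ and $0<\varepsilon<1$, with $\varepsilon\ne2\kappa$ if $f=h$. There is $A\in\mathbb R$ such that*
$$
Z_f=\rho f\,(\rho^\varepsilon+Ar^\varepsilon)
\qquad\text{satisfies}\qquad
-LZ_f\ge\varepsilon f\rho^{\varepsilon-1}
$$
*in $\Omega$ near $0$. If $f=g$, the inequality holds in $\Omega$ near the whole of $\partial\Omega$.*

*Proof.* Near $\partial\Omega$ we have $|\nabla\rho|=1$ and $\rho\le r$. Also $r|f'|+r^2|f''|\le Cf$. Using (3) and $\rho^{1+\varepsilon}r^{-2}\le\rho r^{\varepsilon-2}$, we get
$$
\begin{aligned}
-L(f\rho^{1+\varepsilon})
&=\varepsilon(1+\varepsilon)f\rho^{\varepsilon-1}
+(1+\varepsilon)\rho^\varepsilon\Big(f\Delta\rho+\frac{2f'}{r}\,x\cdot\nabla\rho\Big)-\rho^{1+\varepsilon}Lf\\
&\ge\varepsilon(1+\varepsilon)f\rho^{\varepsilon-1}-C_1f\rho r^{\varepsilon-2}-Cf .
\end{aligned}
$$
By (4) and (5),
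$$
-L(\rho fr^\varepsilon)=\varepsilon b\,f\rho r^{\varepsilon-2}+O(f).
$$
Choose $A$ so that $A\varepsilon b\ge C_1$. This is possible everywhere if $f=g$, and near $0$ if $f=h$. Then
$$
-LZ_f\ge f\big(\varepsilon(1+\varepsilon)\rho^{\varepsilon-1}-C\big),
$$
which is at least $\varepsilon f\rho^{\varepsilon-1}$ when $\rho$ is small. ∎

Fix $P=L-c$ and one $\varepsilon\in(0,1)\setminus\{2\kappa\}$. For $f\in\{g,h\}$ put
$$
W_f^\pm=\rho f\mp Z_f .
$$
Then $W_f^\pm\sim\rho f$. By (4) we have $P(\rho f)=O(f)$, and clearly $cZ_f=O(f)$. Hence, for all sufficiently small $R$,
$$
\tfrac12\rho f\le W_f^\pm\le2\rho f,\qquad \pm PW_f^\pm\ge\tfrac\varepsilon2 f\rho^{\varepsilon-1}\qquad\text{in }\Omega_R. \tag{8}
$$
In particular, (M) holds in subsets of $\Omega_R$ that stay away from $0$.

**Lemma 4.** *Let $U=\Omega_R$ with $R$ as in (8). Alternatively, let $U=\Omega\subset\mathbb R^N_+$ and $P=L$. Suppose that $v\in C^1(U)\cap C(\overline U\setminus\{0\})$ satisfies*
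$$
Pv\le0\ \text{ in }U,\qquad v\le0\ \text{ on }\partial U\setminus\{0\},\qquad \limsup_{x\to0}\frac{v}{\rho h}\le0 .
$$
*Then $v\le0$ in $U$.*

*Proof.* Take $\Phi=W_h^+$ in the first case and $\Phi=x_Nh$ in the second. Then $\Phi>0$, $P\Phi\ge0$, and $\Phi\ge\rho h/2$ near $0$. For $\delta>0$ and all small $t$, apply (M) to $v-\delta\Phi$ in $U\setminus\overline B_t$. The strict supersolution that (M) requires is $W_h^+$ in the first case and $W_*$ in the second. Let $t\to0$, and then $\delta\to0$. ∎

**Proof of Theorem 1.** Fix a small $R<r_0$.

*Step 1. If $f\in\{g,h\}$ and $m=\liminf_{x\to0}u/(\rho f)$ is finite, then $u/(\rho f)\to m$.*

Let $\delta>0$ and $w=u-(m-\delta)\rho f$. Near $0$ we have $w>0$ and $|Pw|\le Cf$. There are radii $t_j\downarrow0$ with $\inf_{S_{t_j}}w/(\rho f)\le2\delta$. By (H) and (8), for large $j$,
$$
w\le C_H(2\delta+Ct_j)\rho f\le6C_H\delta\,W_f^+\quad\text{on }S_{t_j}.
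$$
Since $\rho^{\varepsilon-1}\to\infty$ at $0$, (8) also gives $Pw\le6C_H\delta\,PW_f^+$ near $0$. Applying (M) between consecutive spheres, we get $w\le6C_H\delta\,W_f^+$ everywhere in $\Omega$ near $0$. Hence $\limsup u/(\rho f)\le m+6C_H\delta$. Let $\delta\to0$.

*Step 2. The ratio $u/(\rho h)$ has a finite limit.*

If not, Step 1 shows that $u/(\rho h)\to\infty$. Choose $B>0$ so that $V=W_h^--BW_g^+\le0$ on $S_R$. Then $PV\le0$ and $V\sim\rho h$. Lemma 4 gives $jV\le u$ in $\Omega_R$ for every $j\in\mathbb N$. This is impossible, because $V>0$ near $0$.

*Step 3.* If the limit in Step 2 is positive, we are done. Suppose that it is zero. By (R), there is $B>0$ with
$$
B^{-1}W_g^-\le u\le BW_g^+\quad\text{on }S_R .
$$
All three functions are $o(\rho h)$, so Lemma 4 extends both inequalities to $\Omega_R$. Thus $u\asymp\rho g$ near $0$, and Step 1 with $f=g$ completes the proof. ∎

## 4. The kernel $G/\gamma$ and the main estimate

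From now on $\Omega\subset\mathbb R^N_+$.

**Lemma 5.** *Suppose that, outside a compact subset of $\Omega$, a function $u$ is positive, solves $Lu=cu$, and agrees with an element of $H$. Then $u/(\rho g)$ extends continuously to $\partial\Omega$, with positive boundary values.*

*Proof.* Away from $0$ this is (R). At $0$ we apply Theorem 1. The alternative $u\sim k\rho h$ contradicts (7), because
$$
\int_{\Omega_R}\frac{\rho^2h^2}{r^2\log^2(D/r)}\,dx\ge C^{-1}\int_{\Omega_R}\rho^2r^{-N-2}\,dx=\infty. \qquad∎
$$

Applying this to $\gamma$ justifies the normalisation $\gamma\sim\rho g$. It also gives
$$
\gamma\asymp\rho g\ \text{ in }\Omega,\qquad \beta\asymp g\ \text{ on }\partial\Omega\setminus\{0\}. \tag{9}
$$
In particular, a function that is $O(\gamma)$ vanishes on the boundary and is $o(\rho h)$ at $0$. So it satisfies the boundary conditions of Lemma 4.

Applying Lemma 5 to $G(x,\cdot)$ shows that
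$$
M(x,y)=\frac{G(x,y)}{\gamma(y)}
$$
extends to a positive continuous function of $y\in\overline\Omega\setminus\{x\}$. We have
$$
M(x,y)=K(x,y)/\beta(y)\qquad\text{for }y\in\partial\Omega\setminus\{0\}. \tag{10}
$$
As $y\to z\in\partial\Omega$, the interior Harnack inequality and interior estimates make the convergence $M(\cdot,y)\to M(\cdot,z)$ locally uniform in $\Omega$. Hence $M(\cdot,z)$ is $L$-harmonic.

**Lemma 6.** *If $v\in C^2(\Omega)$, $0\le v\le C\gamma$ and $Lv\ge0$, then $v=\int_\Omega G(\cdot,y)\,Lv(y)\,dy$ everywhere in $\Omega$.*

*Proof.* Let $v_j=\mathbb G[\mathbf 1_{\{\rho>1/j\}}Lv]$. By Lemma 5, each $v_j$ is $O(\gamma)$. Since $L(v_j-v)\le0$, Lemma 4 gives $v_j\le v$.

The nonnegative functions $v-v_j$ decrease, and they are $L$-harmonic in $\{\rho>1/j\}$. Their limit $w$ is therefore $L$-harmonic in $\Omega$, with $0\le w\le C\gamma$. By Lemma 4, $w=0$. The claim follows by monotone convergence. ∎

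Define
$$
TF(y)=\int_\Omega M(x,y)F(x)\,dx,\qquad y\in\overline\Omega .
$$

**Proposition 7.** *Let $0<\varepsilon<1$.*

**(a)** *The function $T(g\rho^{\varepsilon-1})$ is bounded on $\overline\Omega$.*

**(b)** *If $|F|\le Cg\rho^{\varepsilon-1}$, then $TF\in C(\overline\Omega)$.*

**(c)** *If $v\in C^2(\Omega)$, $|v|\le C\gamma$ and $|Lv|\le Cg\rho^{\varepsilon-1}$, then $T(Lv)=v/\gamma$ in $\Omega$.*

**(d)** *If $\zeta\in X$, then $T(\gamma L^*\zeta)=\zeta$ on $\overline\Omega$.*

*Proof.* (a) Take $Z_g$ from Lemma 3 for this $\varepsilon$, and let $W=B\gamma-Z_g$. By (9), $Z_g=O(\gamma)$. So for large $B$,
$$
\gamma\le W\le2B\gamma,\qquad LW=B\ell\gamma-LZ_g\ge\varepsilon g\rho^{\varepsilon-1}\qquad\text{in }\Omega .
$$
The last inequality holds near $\partial\Omega$ by Lemma 3, and on the remaining compact set by the choice of $B$. Lemma 6 now gives
$$
\varepsilon\,T(g\rho^{\varepsilon-1})\le T(LW)=W/\gamma\le2B\quad\text{in }\Omega .
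$$
Fatou's lemma extends the bound to $\partial\Omega$.

(b) Let $F_\delta=F\mathbf 1_{\{\rho>\delta\}}$. The function $TF_\delta$ is continuous in $\Omega$, where it equals $\mathbb GF_\delta/\gamma$. It is continuous at boundary points by the locally uniform convergence of $M(\cdot,y)$. Part (a), applied with $\varepsilon/2$, gives $|TF-TF_\delta|\le C\delta^{\varepsilon/2}$ on $\overline\Omega$. So $TF$ is a uniform limit of continuous functions.

(c) Apply Lemma 6 to $v+B'W$ and to $B'W$, with $B'$ large, and subtract.

(d) Let $F=\gamma L^*\zeta=L(\gamma\zeta)$. By (9), $|F|\le Cg$, so $r\log(D/r)F\in L^2(\Omega)$. By (7) and the Cauchy–Schwarz inequality,
$$
Q(\gamma\zeta-\mathbb GF_\delta)^{1/2}\le2\,\|r\log(D/r)(F-F_\delta)\|_{L^2}\longrightarrow0\quad\text{as }\delta\to0 .
$$
On the other hand, $\mathbb GF_\delta=\gamma\,TF_\delta\to\gamma\,TF$ pointwise. Hence $\zeta=TF$ almost everywhere. Both functions are continuous on $\overline\Omega$, so they agree there. ∎

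## 5. Proof of Theorem 2

### Part (B)

Define
$$
\phi=c_\mu M(\cdot,0).
$$
This function is positive and $L$-harmonic.

For $y\in\Omega$, the function $M(\cdot,y)$ vanishes on the boundary. By Proposition 7(a), these functions are uniformly bounded in $L^1(\Omega\setminus B_t)$ for each $t>0$. By (R), as $y\to0$ they stay bounded in $C^1$ near any given point of $\partial\Omega\setminus\{0\}$. So their limit $M(\cdot,0)$ also vanishes on the boundary. Theorem 1 now gives
$$
\frac{M(x,0)}{\rho h}\to a\in[0,\infty)\qquad\text{as }x\to0 .
$$

We must show that $ac_\mu=1$. Take $v=\rho g\,(1-r^\varepsilon)$ with $0<\varepsilon<1$. By (4) and (5), uniformly in $\varepsilon$,
$$
Lv=\varepsilon(\varepsilon+2\kappa)\,\rho g\,r^{\varepsilon-2}+O\big(g\,(|1-r^\varepsilon|+\varepsilon)\big).
$$
In particular $|Lv|\le Cg\rho^{\varepsilon-1}$. Since $v/\gamma\to1$ at $0$, Proposition 7(b) and (c) give $T(Lv)(0)=1$.

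The function $gM(\cdot,0)$ is integrable. By dominated convergence, the error term contributes $o(1)$ as $\varepsilon\to0$. In polar coordinates we therefore have
$$
1+o(1)=\int_0^DJ(t)\,p_\varepsilon(t)\,dt,
$$
where
$$
J(t)=\frac1{t^{N+1}h(t)}\int_{S_t}M(x,0)\,\rho\,dS,\qquad
p_\varepsilon(t)=\varepsilon(\varepsilon+2\kappa)\,t^{N+\varepsilon-1}g(t)h(t).
$$
The function $J$ is bounded. Since $\rho=x_N+O(r^2)$, it tends to $a\omega$ as $t\to0$.

If $\kappa>0$, then $t^Ngh=1$ and $\int_0^Dp_\varepsilon=(\varepsilon+2\kappa)D^\varepsilon$. If $\kappa=0$, then $t^Ngh=\log(D/t)$ and $\int_0^Dp_\varepsilon=D^\varepsilon$. In both cases, as $\varepsilon\to0$, the mass of $p_\varepsilon$ tends to $c_\mu/\omega$ and concentrates at $t=0$. Hence $ac_\mu=1$, that is, $\phi\sim\rho h$.

Finally, let $u\ge0$ be $L$-harmonic and vanish on the boundary. Either $u\equiv0$ or $u>0$, so Theorem 1 gives $u/(\rho h)\to k$ for some $k\ge0$. Lemma 4, applied to $\pm(u-k\phi)$, gives $u=k\phi$. ∎

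### Part (D)

By (9),
$$
m=\gamma\nu+\beta\lambda+kc_\mu\delta_0
$$
is a finite signed measure on $\overline\Omega$. By (10) and the definition of $\phi$,
$$
u=\mathbb G[\nu]+\mathbb K[\lambda]+k\phi=\int_{\overline\Omega}M(\cdot,y)\,dm(y).
$$
By Tonelli's theorem and Proposition 7(a), this integral converges absolutely almost everywhere, and
$$
\int_\Omega|u|\,g\rho^{\varepsilon-1}\,dx\le C_\varepsilon\,|m|(\overline\Omega).
$$
In view of (9), this is (2). In particular $u\in L^1(\Omega,\rho^{-1}\gamma\,dx)$.

For $\zeta\in X$, Fubini's theorem and Proposition 7(d) give
$$
\int_\Omega u\,\gamma L^*\zeta\,dx=\int_{\overline\Omega}T(\gamma L^*\zeta)\,dm=\int_{\overline\Omega}\zeta\,dm ,
$$
which is (1).

For uniqueness, let $w$ be the difference of two solutions and let $F\in C_c^\infty(\Omega)$. The function $\zeta=TF$ is continuous on $\overline\Omega$, with $\gamma\zeta=\mathbb GF\in H$ and $\gamma L^*\zeta=F$. So $\zeta\in X$, and (1) gives $\int wF\,dx=0$. Hence $w=0$. ∎

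### Part (E)

Let $u\ge0$ be $L$-harmonic. Fix a smooth, bounded, concave function $\Theta:[0,\infty)\to[0,\infty)$ with $\Theta(s)=s$ for $s\le1$. For $j\in\mathbb N$ put
$$
u_j=j\gamma\,\Theta(s),\qquad s=\frac{u}{j\gamma}.
$$
Then $0\le u_j\le u$ and $u_j\le Cj\gamma$. Since $Lu=0$, the chain rule and concavity give
$$
Lu_j=j\gamma\Big[\ell\big(\Theta(s)-s\Theta'(s)\big)-\Theta''(s)|\nabla s|^2\Big]\ge0 .
$$
By Lemma 6,
$$
u_j(x)=\int_\Omega M(x,y)\,dm_j(y),\qquad dm_j=\gamma\,Lu_j\,dy\ge0 .
$$

On any given compact subset of $\Omega$ we have $u_j=u$ and $m_j=0$ for large $j$. Fix $x_0\in\Omega$. The function $M(x_0,\cdot)$ has a positive lower bound near $\partial\Omega$. Hence $m_j(\Omega)\le Cu(x_0)$ for large $j$.

A subsequence of $(m_j)$ therefore converges weakly on $\overline\Omega$ to a finite measure $m\ge0$ carried by $\partial\Omega$. Each $M(x,\cdot)$ is continuous near $\partial\Omega$, so
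$$
u(x)=\int_{\partial\Omega}M(x,y)\,dm(y)=\mathbb K[\lambda](x)+k\phi(x),
$$
where $\lambda=\beta^{-1}m|_{\partial\Omega\setminus\{0\}}$ and $k=m(\{0\})/c_\mu$. By (9), $\int g\,d\lambda<\infty$.

For uniqueness, suppose that $u=\mathbb K[\lambda]+k\phi$ with any pair as in (D). Let $\psi\in C^\infty(\mathbb R^N)$. By (4) and the bound $|\nabla(\rho g)|\le Cg$, we have $L(\rho g\psi)=O(g)$. By Proposition 7(b) and (c), $T(L(\rho g\psi))$ is the continuous extension of $\rho g\psi/\gamma$. It equals $g\psi/\beta$ on $\partial\Omega\setminus\{0\}$, and $\psi(0)$ at $0$. Fubini's theorem gives
$$
\int_\Omega u\,L(\rho g\psi)\,dx=\int_{\partial\Omega\setminus\{0\}}\psi g\,d\lambda+kc_\mu\psi(0).
$$
So $u$ determines the finite measure $g\lambda+kc_\mu\delta_0$, and hence $\lambda$ and $k$. ∎

## 6. Agreement with the definitions of Chen and Véron

**Notation and normalisation.** In [CV], $g=|x|^{\alpha_+-1}$, and $h=|x|^{\alpha_--1}$ when $\kappa>0$. Our $c_\mu$ is the constant of [CV, Proposition 2.1], which corresponds to the normalisation $\gamma\sim\rho g$. If instead $\gamma\sim c_1\rho g$, then $c_\mu$ in (1) must be replaced by $c_1c_\mu$, because all the other terms scale with $\gamma$. The condition $x\cdot n=O(r^2)$ in their hypothesis $(\mathcal C\text{-}1)$ is automatic, by (3).

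**Test functions.** We read $L^*\zeta$ in the sense of distributions. The uniqueness proof uses only test functions that are smooth in $\Omega$. So (D) also holds if one requires more interior regularity in the definition of $X$.

**Interior measures.** In [CV] the condition on $\nu$ is $\int\sigma\,d|\nu|<\infty$, where $\sigma\in H$ solves $L\sigma=\gamma/\min\{1/\ell,\rho\}$. The right side lies between $\ell\gamma$ and $Cg$. The proof of Proposition 7(d) gives $\sigma=\gamma\,T(L\sigma)$, and Lemma 6 gives $T(\ell\gamma)=1$. With Proposition 7(a), this yields $\gamma\le\sigma\le C\gamma$. So the two integrability conditions are equivalent.

**The Poisson kernel.** In [CV] the Poisson kernel is obtained as the monotone limit, as $\tau\to0$, of the Poisson kernels $K_\tau$ of
$$
L_\tau=-\Delta+\mu\max\{\tau,r\}^{-2}.
$$
We check that this limit is $K$ at every $y\in\partial\Omega\setminus\{0\}$. The value at $y=0$ plays no role, since $\lambda$ does not charge $0$.

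The form $Q_\tau$ of $L_\tau$ satisfies $Q_\tau\ge C^{-1}Q$, uniformly in $\tau$. For $\mu<0$ this is immediate. For $\mu\ge0$ it follows from $Q_\tau(\varphi)\ge\int|\nabla\varphi|^2$ and $H=H_0^1$.

Let $F\in C_c^\infty(\Omega)$, and let $v_\tau\in H_0^1(\Omega)$ solve $L_\tau v_\tau=F$. Then $(v_\tau)$ is bounded in $H$, and every weak limit point solves $Lv=F$. So $v_\tau\to\mathbb GF$ in $L^2$. By (R), the normal derivatives converge at $y$. Therefore
$$
\int K_\tau(x,y)F(x)\,dx=-\partial_nv_\tau(y)\longrightarrow-\partial_n\mathbb GF(y)=\beta(y)\,TF(y)=\int K(x,y)F(x)\,dx .
$$
By the interior Harnack inequality, $K_\tau(\cdot,y)\to K(\cdot,y)$ locally uniformly in $\Omega$. Thus our $\mathbb K$ is the Poisson operator of [CV].
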